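\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\pdet}{pdet}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Av}{Av}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\partial}
\newcommand{\HH}{\tilde H}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}

\title{Pseudodeterminants and spanning tree counts without antipodality}
\author{Claude}
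\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin, Maxwell, Reiner and Wilson showed that the pseudodeterminant of the middle boundary map of an antipodally self-dual CW-ball of even dimension enumerates its spanning trees. We prove this identity, up to sign, for every self-dual ball of even dimension. For a self-dual ball of odd dimension $2k+1$, we show that the torsion-weighted number of $k$-trees is always a sum of two squares. If the duality has order $2 \bmod 4$ and degree $(-1)^k$, it is a power of $2$ times the square of a count of self-dual trees. For every other duality of a PL ball, each positive sum of two squares occurs, up to a square factor, in a self-dual refinement. In particular, the question of those authors about dimensions $1 \bmod 4$ has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the effect of self-duality on the number of spanning trees of a cell complex. Following Kalai \cite{Kalai}, we count the $k$-dimensional trees of a complex $S$ by
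\[
\tau_k(S,\xx):=\sum_{k\text{-trees }T\subseteq S}\xx^T\,|\HH_{k-1}(T)|^2,
\qquad \tau_k(S):=\tau_k(S,1,\dots,1),
\]
where $\xx^T$ is the product of the weights of the $k$-cells of $T$.

Tutte \cite{Tutte} proved that a graph on the $2$-sphere which is carried to its dual by the antipodal map has a square number of spanning trees. Maxwell \cite{Maxwell} extended this to antipodally self-dual balls of dimension $d\equiv3\bmod4$. For $d=2k$, Martin, Maxwell, Reiner and Wilson \cite[Thm.~7.4]{MMRW} used the \emph{pseudodeterminant} $\pdet(M)$, the last nonzero coefficient of $\det(z\one+M)$. They oriented an antipodally self-dual ball so that $\bd=\bd_k$ is symmetric or skew-symmetric, and deduced that
\begin{equation}\label{main-identity}
\pdet(X\bd)=\pm\tau_k(S,\xx),\qquad X=\diag(\xx).
\end{equation}
They observed that no combinatorial meaning for the left side is evident without antipodality. They also asked whether there is a perfect square phenomenon for $d\equiv1\bmod4$ \cite[Question~7.5]{MMRW}. We treat self-dual balls of every dimension $d\ge2$, with an arbitrary duality $\alpha$.

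Section~\ref{review} reviews trees and introduces an operator $J$, a cellular Hodge star, whose square is determined by $\alpha^2$ and the degree of $\alpha$.

In Section~\ref{even} we prove that \eqref{main-identity} holds for \emph{every} self-dual $2k$-ball, for an essentially unique orientation (Theorem~\ref{even-theorem}). The duality may have fixed points, and it need not be an involution. The matrix $\bd$ is then in general neither symmetric nor skew-symmetric, but it is normal, and this suffices. We also compute the sign for all involutions.

Section~\ref{odd} concerns $d=2k+1$. We show that $\tau_k(S)$ is always a sum of two squares (Theorem~\ref{two-squares}). For plane graphs with an odd number of spanning trees this is due to Stoimenow \cite{Stoimenow}, who also proved a converse; it rests on work of Goeritz \cite{Goeritz} on achiral knots. We then extend the formula of Tutte and Maxwell to all dualities of order $2\bmod4$ and degree $(-1)^k$ (Theorem~\ref{square-theorem}).

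Section~\ref{classes} shows that these results are optimal. For a PL ball we determine exactly which squarefree parts $\tau_k$ can have as the cell structure is refined and the duality is kept fixed as a map of the sphere (Theorem~\ref{trichotomy}). The answer is $\{1\}$, or $\{1,2\}$, or all squarefree sums of two squares. Antipodal dualities with $d\equiv1\bmod4$ belong to the third case, and Example~\ref{counterexample} gives an explicit non-square count in each such dimension. The constructions of orientations and refinements are collected in an appendix (Section~\ref{appendix}).

\section{Trees and self-dual CW-balls}\label{review}

We use the definitions of \cite{MMRW}. A \emph{self-dual $d$-ball} $(S,\alpha)$ is a regular CW-complex $S$ homeomorphic to a $d$-ball, with an order-reversing bijection $\alpha$ of its face poset. Let $P$ be the poset of nonempty cells of the sphere $\Bd S$. Its order complex $\Delta(P)$ triangulates this sphere, and $\alpha$ induces a simplicial automorphism $\hat\alpha$ of $\Delta(P)$. The ball is \emph{antipodally} self-dual if $\hat\alpha$ is topologically conjugate to the antipodal map. Throughout, $d\ge2$ and
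\[
k:=\lfloor d/2\rfloor,\qquad 2m:=\text{the order of }\alpha,\qquad \eta:=(-1)^k\deg\hat\alpha .
\]

A \emph{flag} is a maximal chain $\phi=(\phi_0<\dots<\phi_{d-1})$ in $P$. We write $\alpha\phi$ for the flag $(\alpha\phi_{d-1}<\dots<\alpha\phi_0)$. Two flags are \emph{adjacent} if they differ in exactly one cell. Since $\Delta(P)$ triangulates a sphere, any two flags are joined by a sequence of adjacent ones.

Let $C_j$ be the real cellular chain groups, with the oriented cells as an orthonormal basis. Write $C_k=\RR^n$, and put
\[
Z:=\ker\bd_k,\qquad R:=\im\bd_k^t=Z^\perp,\qquad r:=\dim R .
\]
A \emph{$k$-tree} is a $\QQ$-acyclic complex $T$ between the skeleta $S^{(k-1)}$ and $S^{(k)}$. We identify $T$ with its set of $k$-cells, which is a column basis of $\bd_k$.

Let the columns of $B\in\ZZ^{n\times r}$ be a basis of the lattice $R\cap\ZZ^n$. The map $B^t:\ZZ^n\to\ZZ^r$ is onto and has the same kernel as $\bd_k$. As $S$ is acyclic, this identifies $\ZZ^r$ with the group of integral $(k-1)$-cycles. Hence the maximal minor $\det B_T$ with row set $T$ is nonzero exactly when $T$ is a $k$-tree, and we obtain the standard formulas (cf.\ \cite{DKM})
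\begin{equation}\label{minors}
|\det B_T|=|\HH_{k-1}(T)|,\qquad \tau_k(S,\xx)=\det(B^tXB).
\end{equation}
The second follows from the first by the Binet--Cauchy theorem.

Let $g$ be the chain automorphism induced by the poset automorphism $\alpha^2$. It is a signed permutation of the cells, and $g^m=\one$. The following lemma is proved in the Appendix.

\begin{lemma}\label{star}
There are signs $s(\sigma)$ such that the maps $J:C_j\to C_{d-1-j}$ given by $J\sigma=s(\sigma)\,\alpha\sigma$, for $0\le j\le d-1$, satisfy
\[
J\bd_j=\bd_{d-j}^tJ\quad(1\le j\le d-1),\qquad J^2=\eta g .
\]
\end{lemma}

\section{Even-dimensional balls}\label{even}

Let $d=2k$. List the $(k-1)$-cells as $\sigma_1,\dots,\sigma_n$ and the $k$-cells as $\alpha\sigma_1,\dots,\alpha\sigma_n$, so that $\bd:=\bd_k$ is a square matrix. Give both $\sigma_j$ and $\alpha\sigma_j$ the weight $x_j$, and let $Y=\diag(\yy)$ be a second set of weights.

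\begin{theorem}[\bf The pseudodeterminant formula for all self-dual balls]\label{even-theorem}
Let $(S,\alpha)$ be a self-dual $2k$-ball, with any orientation of its $(k-1)$-cells. The $k$-cells can be oriented so that $\bd\bd^t=\bd^t\bd$ and, for some $\varepsilon=\pm1$,
\[
\pdet(X\bd)=\pdet(X\bd^t)=\varepsilon\,\tau_k(S,\xx)=\varepsilon\,x_1\cdots x_n\,\tau_{k-1}(S,\xx^{-1}).
\]
Consequently
\[
\pdet(X^{1/2}\bd Y\bd^tX^{1/2})=\pdet(X\bd)\pdet(Y\bd^t),\qquad \pdet(\bd\bd^t)=\pdet(\bd)^2 .
\]
The only other orientation of the $k$-cells satisfying \eqref{main-identity} is obtained by reversing all of them.
\end{theorem}

\begin{proof}
Orient $\alpha\sigma_j$ so that $J\sigma_j=\alpha\sigma_j$. Then $\bd$ is the matrix of the operator $D:=J\bd_k$ on $C_k$. Since $J$ is orthogonal, Lemma~\ref{star} gives
\begin{equation}\label{normal}
D^t=\bd_k^tJ^{-1}=J\bd_kJ^{-2}=\eta Dg^{-1}.
\end{equation}
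The map $g=\eta J^2$ commutes with $D$. So $D$ is normal, and $\im D=\im D^t=R$.

The lattice $D\ZZ^n$ is the image under $J$ of the integral $(k-1)$-cycles. It is therefore a direct summand of $\ZZ^n$, and so it equals $R\cap\ZZ^n$. As $D$ has the same kernel as $B^t$, we conclude that
\begin{equation}\label{factor}
D=BMB^t\qquad\text{for some }M\in GL_r(\ZZ).
\end{equation}
Put $\varepsilon:=\det M$. For each $r$-set $T$ we have $\det D_{T,T}=\varepsilon(\det B_T)^2$, and all larger minors vanish. Expanding $\det(z\one+XD)$ in principal minors and using \eqref{minors} gives $\pdet(XD)=\varepsilon\tau_k(S,\xx)$. The same computation applies to $D^t$. The remaining identities now follow from
\[
\tau_k(S,\xx)=x_1\cdots x_n\,\tau_{k-1}(S,\xx^{-1}),\qquad
\pdet(X^{1/2}\bd Y\bd^tX^{1/2})=\tau_k(S,\xx)\,\tau_k(S,\yy),
\]
which hold for every self-dual $2k$-ball \cite[Prop.~6.8, Cor.~6.10]{MMRW}.

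Now reorient the $k$-cells by signs $e_\sigma$. This multiplies the term of $T$ in $\pdet(X\bd)$ by $\prod_{\sigma\in T}e_\sigma$, so \eqref{main-identity} survives only if that product is the same for all trees. The $k$-cells on the boundary of a $(k+1)$-cell form a minimal dependent set of columns of $\bd$. Thus for any two of them, $\sigma$ and $\sigma'$, there are two trees that differ by exchanging $\sigma$ for $\sigma'$. Hence $e_\sigma=e_{\sigma'}$. Following a sequence of adjacent flags shows that $e$ is constant.
\end{proof}

In general, $\varepsilon$ is the sign of any one nonzero principal $r\times r$ minor of $\bd$. For involutions there is a simpler description.

\begin{proposition}\label{sign}
If $\alpha$ is an involution, then $\bd^t=\eta\bd$ in Theorem~\ref{even-theorem}. If $\eta=-1$, then $\varepsilon=1$. If $\eta=1$, there is a $w\in\ZZ^n$ with $\bd w$ congruent modulo $2$ to the diagonal of $\bd$, and for any such $w$,
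\[
\varepsilon=(-1)^{(r-w^t\bd w)/2}.
\]
\end{proposition}

\begin{proof}
Here $g=\one$, so \eqref{normal} and \eqref{factor} give $M^t=\eta M$. If $M$ is skew-symmetric, its determinant is a square. Let $M$ be symmetric, of signature $\varsigma$, so that $\varepsilon=(-1)^{(r-\varsigma)/2}$. The condition on $w$ says that $u=B^tw$ is characteristic for $M$, that is, $v^tMu\equiv v^tMv\bmod2$ for all $v\in\ZZ^r$. Such a $u$ exists because $M$ is unimodular, and $B^t$ is onto. By van der Blij's lemma \cite[Ch.~II, \S5]{MH}, $\varsigma\equiv u^tMu\bmod8$. Finally, $u^tMu=w^t\bd w$.
\end{proof}

\begin{remark}
In the antipodal case $\eta=(-1)^k$. The diagonal of $\bd$ vanishes, since $\sigma<\alpha\sigma$ would make the midpoint of an edge of $\Delta(P)$ a fixed point. So $\varepsilon=1$ for odd $k$, and $\varepsilon=(-1)^{r/2}$ for even $k$. The sign is omitted in the statement of \cite[Thm.~7.4]{MMRW}, but it is needed: the $4$-simplex has $r=6$ and $\pdet(\bd)=-125$.
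\end{remark}

\begin{example}
Theorem~\ref{even-theorem} applies to the $24$-cell and to all even polygons, which \cite[Example~7.2]{MMRW} lists as not antipodally self-dual. For an $n$-gon, let $\alpha$ be rotation by half a step, which has order $2n$. Up to sign, $\bd$ is the identity minus a cyclic shift, and $\pdet(X\bd)=\pm\sum_j\prod_{l\ne j}x_l$.
\end{example}

\begin{remark}
The proof of Lemma~\ref{star} works for any self-dual regular cell decomposition $S$ of a closed connected orientable $(2k-1)$-manifold. There \eqref{factor} holds with an integer matrix $M$ such that $|\det M|$ is the order $\mathbf t(S)$ of the torsion subgroup of $\HH_{k-1}(S)$. The same proof gives $\pdet(X\bd)=\pm\mathbf t(S)^{-1}\sum_T\xx^T\mathbf t(S^{(k-1)}\cup T)^2$, summed over the column bases $T$ of $\bd$.
\end{remark}

\section{Odd-dimensional balls}\label{odd}

From now on $d=2k+1$. Then $J$ acts on $C_k$ as a signed permutation matrix. Since $Z=\im\bd_{k+1}$, Lemma~\ref{star} gives
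\begin{equation}\label{swap}
JZ=R,\qquad JR=Z,\qquad n=2r .
\end{equation}
Call positive weights $\xx$ \emph{balanced} for $\alpha$ if $x_{\alpha\sigma}=1/x_\sigma$ for all $k$-cells $\sigma$. For such weights $JX^{1/2}=X^{-1/2}J$, so $J$ also exchanges $X^{1/2}R$ with its orthogonal complement $X^{-1/2}Z$.

The next proof adapts the linking form argument for achiral knots; see \cite{Goeritz,FMP}.

\begin{theorem}\label{two-squares}
For every self-dual $(2k+1)$-ball, $\tau_k(S)$ is a sum of two squares.
\end{theorem}

\begin{proof}
Let $K$ be the cutflow group \cite{DKM}, the quotient of $\ZZ^n$ by $(R\cap\ZZ^n)\oplus(Z\cap\ZZ^n)$. The map $B^t$ identifies $K$ with $\ZZ^r/B^tB\,\ZZ^r$, so $|K|=\tau_k(S)$. Let $\Pi=B(B^tB)^{-1}B^t$ be the orthogonal projection onto $R$. Then $\lambda(u,v):=\langle\Pi u,v\rangle\bmod\ZZ$ is a nondegenerate symmetric pairing on $K$. By \eqref{swap}, $J$ acts on $K$ and $J^t\Pi J=\one-\Pi$. Therefore $\lambda(Ju,Jv)=-\lambda(u,v)$.

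Fix a prime $\ell\equiv3\bmod4$, and let $K_j$ be the subgroup of $K$ killed by $\ell^j$. The pairing $\ell^{j-1}\lambda$ on $K_j$ has radical $K_{j-1}+\ell K_{j+1}$. The quotient is an $\mathbb F_\ell$-vector space whose dimension $a$ is the number of cyclic summands of order $\ell^j$ in $K$. It carries a nondegenerate bilinear form which $J$ negates. Taking determinants shows that $(-1)^a$ is a square modulo $\ell$, so $a$ is even. Thus $\ell$ divides $|K|$ to an even power, and Fermat's two-square theorem applies.
\end{proof}

Suppose now that $m$ is odd and $\eta=1$. Then $\beta:=\alpha^m$ is an involutive duality of the same degree as $\alpha$. For the rest of this section let $J$ be the operator attached to $\beta$, so that $J^2=\one$. Call a cell fixed by $\beta$ \emph{positive} or \emph{negative} according to the sign in $J\sigma=\pm\sigma$. By \eqref{swap} the trace of $J$ is zero, so there are equally many of each kind, say $c$.

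\begin{definition}
A $k$-tree is \emph{self-dual} if it contains all positive cells, no negative cell, and exactly one cell from each pair $\sigma\ne\beta\sigma$ of $k$-cells.
\end{definition}

When $c=0$, these are the trees that equal their Alexander duals with respect to $\beta$.

\begin{theorem}[\bf Perfect squares without antipodality]\label{square-theorem}
Let $(S,\alpha)$ be a self-dual $(2k+1)$-ball whose duality has order $2\bmod4$ and degree $(-1)^k$. For all weights balanced for $\beta$,
\[
\tau_k(S,\xx)=2^c\Bigg(\sum_{\text{self-dual }k\text{-trees }T}(\xx^T)^{1/2}\,|\HH_{k-1}(T)|\Bigg)^2 .
\]
\end{theorem}

\begin{proof}
Let $E$ be the $r\times2r$ matrix with a row $\sigma+J\sigma$ for each pair $\sigma\ne\beta\sigma$, and a row $\sqrt2\,\sigma$ for each positive cell. Then $E^tE=\one+J$. Since $B^tX^{1/2}JX^{1/2}B=B^tJB=0$, we get
\[
\tau_k(S,\xx)=\det\big(B^tX^{1/2}(\one+J)X^{1/2}B\big)=\det(EX^{1/2}B)^2 .
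\]
The rows of $E$ have disjoint supports. So Binet--Cauchy and \eqref{minors} give
\[
\det(EX^{1/2}B)=2^{c/2}\sum_{\text{self-dual }T}\pm(\xx^T)^{1/2}\,|\HH_{k-1}(T)|,
\]
with signs independent of $\xx$. This function never vanishes, because $\tau_k(S,\xx)>0$. The balanced weights form a connected set, so the function has constant sign. If the non-fixed cells of one self-dual tree $T$ receive a common large weight, the term of $T$ dominates the sum. Hence all terms have the same sign.
\end{proof}

The antipodal map of the $2k$-sphere has degree $-1$, so for odd $k$ the theorem contains the results of Tutte and Maxwell. For even $k$ it applies to dualities that preserve orientation.

\begin{example}
Let $k\ge2$ be even and let $S$ be the simplex on $2k+2$ vertices. Let $\alpha$ be complementation followed by the transposition of two vertices. This involution has degree $1$ and fixes no cell. Kalai's formula \cite{Kalai} says that $\tau_k(S)=(2k+2)^{\binom{2k}{k}}$. Therefore the sum of $|\HH_{k-1}(T)|$ over the trees self-dual for $\alpha$ is $(2k+2)^{\binom{2k-1}{k}}$.
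\end{example}

\section{Which square classes occur}\label{classes}

\begin{definition}
A self-dual ball is \emph{PL} if $\Delta(P)$ is a PL sphere, as it is for every polytope. A self-dual ball $(S',\alpha')$ is a \emph{refinement} of $(S,\alpha)$ if $\Delta(P')$ is a subdivision of $\Delta(P)$ and $\hat\alpha'=\hat\alpha$ as maps of the underlying sphere.
\end{definition}

Refinement preserves $m$, $\eta$, the PL property and antipodal self-duality.

\begin{theorem}[\bf Classification of square classes]\label{trichotomy}
Let $(S,\alpha)$ be a PL self-dual $(2k+1)$-ball, $k\ge1$. As $S'$ ranges over its refinements, the set of squarefree parts of $\tau_k(S')$ is
\begin{itemize}
\item[(i)] $\{1\}$, if $m$ is odd, $\eta=1$, and $\alpha^m$ fixes no cell;
\item[(ii)] $\{1,2\}$, if $m$ is odd, $\eta=1$, and $\alpha^m$ fixes a cell;
\item[(iii)] the set of all squarefree positive sums of two squares, otherwise.
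\end{itemize}
\end{theorem}

To describe the refinements we use, assign a pair $(p_\sigma,q_\sigma)$ to each $k$-cell and consider
\begin{equation}\label{homogeneous}
\sum_{k\text{-trees }T}|\HH_{k-1}(T)|^2\prod_{\sigma\in T}p_\sigma\prod_{\sigma\notin T}q_\sigma
=\tau_k(S,\xx)\prod_\sigma q_\sigma,\qquad x_\sigma=p_\sigma/q_\sigma .
\end{equation}
Suppose the $\alpha$-orbit of $\sigma$ has even length. \emph{Placing $(p,q)$ at $\sigma$} means assigning $(p,q)$ to all cells $\alpha^{2j}\sigma$ and $(q,p)$ to all cells $\alpha^{2j+1}\sigma$. Cells not otherwise mentioned receive $(1,1)$. The resulting weights $\xx$ are balanced. Call a closed cell $\rho$ \emph{small} if it is disjoint from $\alpha^{2j}\rho$ for $0<j<m$. The following lemma is proved in the Appendix.

\begin{lemma}\label{refine}
Let $(S,\alpha)$ be a PL self-dual $(2k+1)$-ball.
\begin{itemize}
\item[(a)] Choose one $k$-cell $\sigma$ from each orbit of even length. There are infinite sets $\mathcal W_\sigma\ni(1,1)$ of pairs of coprime positive integers such that, whichever members of these sets are placed at the chosen cells, \eqref{homogeneous} equals $\tau_k(S')$ for some refinement $S'$. If the orbit of $\sigma$ has length $2m$, then $\mathcal W_\sigma$ consists of all such pairs.
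\item[(b)] Some refinement has a sequence of adjacent flags, leading from a flag $\phi$ to $\alpha\phi$, whose $(k+1)$-cells are all small.
\item[(c)] In case \textup{(ii)} of Theorem~\ref{trichotomy}, there are refinements with both parities of $c$.
\end{itemize}
\end{lemma}

We first compute how \eqref{homogeneous} depends on a single pair $(p,q)$. This is an instance of the determinantal formula for random trees \cite{Lyons}. Let $O=O^+\sqcup O^-$ be a set of $k$-cells. Fix the pairs outside $O$, and let $X$ be the matrix of the corresponding weights, with entries $1$ on $O$. Let $\Pi_X$ be the orthogonal projection onto $X^{1/2}R$, and put $\Gamma:=2\Pi_X-\one$. Let $\Gamma_O$ be its principal submatrix on $O$, and let $\Theta$ be the diagonal matrix that is $\pm1$ on $O^\pm$. Write $\tau[p,q]$ for the value of \eqref{homogeneous} with $(p,q)$ on $O^+$ and $(q,p)$ on $O^-$. Then
\begin{equation}\label{ratio}
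\frac{\tau[p,q]}{\tau[1,1]}=\det\Big(\frac{p+q}2\,\one+\frac{p-q}2\,\Theta\Gamma_O\Big).
\end{equation}
Indeed, let $N$ be diagonal with entries $p_\sigma/q_\sigma$ on $O$ and $1$ elsewhere. By \eqref{minors}, replacing $X$ with $NX$ multiplies $\tau_k(S,\xx)$ by $\det(\one+(N-\one)\Pi_X)$. This determinant equals its principal minor on $O$. Multiplying row $\sigma$ of that minor by $q_\sigma$ gives \eqref{ratio}.

\begin{lemma}\label{nonzero}
Suppose we are in case \textup{(iii)} and that $S$ itself has a sequence of flags as in Lemma~\ref{refine}(b). Put $\sigma:=\phi_k$ and $v:=\sum_{j=0}^{m-1}(-1)^jJ^{2j}\sigma$. Then the orbit of $\sigma$ has length $2m$. Moreover, one can place $(1,1)$ at $\sigma$, and pairs allowed by Lemma~\ref{refine}(a) on the other orbits, so that $\langle\Pi_Xv,Jv\rangle\ne0$.
\end{lemma}

\begin{proof}
Case (iii) says exactly that $(-\eta)^m=1$. Hence $\Av:=\sum_{j=0}^{m-1}(-\eta g)^j$ maps $C_k$ onto $V:=\ker(J^2+\one)$. The nonzero images of cells, up to sign and scaling, form an orthonormal basis of $V$ whose members are supported on distinct orbits of $\alpha^2$. On $V$ the map $J$ is skew-symmetric. So this basis can be written as $v_1,Jv_1,\dots,v_a,Jv_a$, and the supports of $v_j$ and $Jv_j$ together form an $\alpha$-orbit of even length. Since $\sigma$ lies in a small cell, its $\alpha^2$-orbit has length $m$, and $v=\Av\sigma\ne0$. This proves the first claim. We number the basis so that $v$ belongs to the first pair.

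Both $R$ and $Z$ are invariant under $g$, so $V=(R\cap V)\oplus(Z\cap V)$. By \eqref{swap}, $R\cap V$ is Lagrangian for the symplectic form $\langle J\cdot,\cdot\rangle$ on $V$. Every Lagrangian subspace is transverse to a coordinate Lagrangian subspace \cite[\S41]{Arnold}. So after replacing some of the $v_j$ with $Jv_j$, there is a real symmetric matrix $A$ such that $R\cap V$ is spanned by the vectors
\begin{equation}\label{graph}
v_j+\sum_lA_{lj}Jv_l\qquad(1\le j\le a).
\end{equation}
Let $G$ be the graph on $\{1,\dots,a\}$ with an edge, possibly a loop, for each $A_{jl}\ne0$. Let $G_1$ be its component containing $1$.

\emph{Step 1: $G_1$ is not bipartite.} Suppose it has parts $I\ni1$ and $I'$. Let $W$ be the span of the $v_j$ with $j\in I$ and the $Jv_j$ with $j\in I'$. Let $\mathcal C$ be the union of the supports of these vectors. It contains exactly one of $\sigma$ and $\alpha\sigma$. Each vector \eqref{graph} lies in $W$ or in $W^\perp$. So the projection of $V$ onto $W$, which is restriction of chains to $\mathcal C$, preserves $R\cap V$. It therefore preserves $Z\cap V$ too.

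If $\rho$ is a small $(k+1)$-cell, it follows that $\Av(\bd\rho)$ restricts to a cycle on $\mathcal C$. The $m$ summands of this chain lie in disjoint closed cells, so $\bd\rho$ itself restricts to a cycle. As $\Bd\rho$ is a $k$-sphere, $\mathcal C$ contains all of its $k$-cells or none. Two adjacent flags share their $k$-cell or their $(k+1)$-cell. Following the sequence from $\phi$ to $\alpha\phi$, we find that $\mathcal C$ contains both of $\sigma,\alpha\sigma$ or neither, a contradiction.

\emph{Step 2: a determinant.} For balanced weights, let $y_j$ be the weight on the support of $Jv_j$, and put $Y=\diag(y_j)$. The matrix $X$ preserves $V$ and $V^\perp$, and $X^{1/2}(R\cap V)$ has the form \eqref{graph} with $A_Y:=Y^{1/2}AY^{1/2}$ in place of $A$. With $i=\sqrt{-1}$, this gives
\[
\langle\Pi_Xv_1,Jv_1\rangle=\big(A_Y(\one+A_Y^2)^{-1}\big)_{11}
=-\operatorname{Im}\big((\one+iA_Y)^{-1}\big)_{11}=-\operatorname{Im}(F_0/F).
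\]
Here $F=F_0+y_1F_1$ is the principal minor of $\one+iYA$ on $G_1$, and $F_0,F_1$ do not involve $y_1$. Up to sign, the left side is $\langle\Pi_Xv,Jv\rangle/m$.

The polynomial $F$ has constant term $1$ and degree at most one in each variable. It involves $y_1$, because $G_1$ has an edge at $1$. It is also irreducible. A factorization would split the variables into two nonempty sets, and comparing coefficients of $y_jy_l$ would give $A_{jl}=0$ whenever $j$ and $l$ lie in different sets.

Let a bar denote conjugation of coefficients. If $F_0\bar F=\bar F_0F$, then $F$ divides $\bar F$, since it cannot divide $F_0$. So $F=\bar F$, and all principal minors of $A$ of odd size within $G_1$ vanish. But a shortest odd cycle of $G_1$, possibly a loop, is an induced subgraph, and its principal minor is nonzero. Therefore
\[
F_0\bar F-\bar F_0F=y_1(F_0\bar F_1-\bar F_0F_1)
\]
is a nonzero polynomial. It remains nonzero at $y_1=1$, and so cannot vanish on a product of infinite sets of values for the other variables.
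\end{proof}

\begin{proof}[Proof of Theorem~\ref{trichotomy}]
Let $m$ be odd and $\beta=\alpha^m$. A $\beta$-invariant chain with $l$ elements spans a simplex whose fixed set has dimension $\lceil l/2\rceil-1$. So the fixed set of $\hat\beta$ has dimension $k$ exactly when some flag is invariant, that is, when $\beta$ fixes a cell. Thus the three cases are preserved by refinement. Cases (i) and (ii) now follow from Theorem~\ref{square-theorem} and Lemma~\ref{refine}(c).

In case (iii), Theorem~\ref{two-squares} gives one inclusion. For the other, refine $S$ by Lemma~\ref{refine}(b), and take $\sigma$, $v$ and $X$ from Lemma~\ref{nonzero}. Let $O^+$ and $O^-$ be the images of $\sigma$ under the even and odd powers of $\alpha$. By Lemma~\ref{refine}(a), $\tau[p,q]$ is the tree count of a refinement for all coprime $p,q>0$.

The matrix $\Gamma_O$ is rational, since $\Pi_X=X^{1/2}B(B^tXB)^{-1}B^tX^{1/2}$ and $X$ has entries $1$ on $O$. On the span of $O$, both $\Gamma_O$ and $\Theta$ anticommute with $J$, so $\Theta\Gamma_O$ commutes with $J$. There $J$ has $2m$ distinct eigenvalues, the roots of $\lambda^{2m}=\eta^m$, with eigenvectors
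\[
e_\lambda:=\sum_{j=0}^{2m-1}\lambda^{-j}J^j\sigma .
\]
Thus $\Theta\Gamma_Oe_\lambda=f(\lambda)e_\lambda$ for some numbers $f(\lambda)$. Extend the inner product complex-bilinearly. Since $\Theta e_\lambda=e_{-\lambda}$ and $\langle e_\lambda,e_{1/\lambda}\rangle=2m$, we have
\[
2mf(\lambda)=\langle\Gamma e_\lambda,e_{-1/\lambda}\rangle .
\]
As $\Gamma$ is symmetric, $f(\lambda)=f(-1/\lambda)$. The involution $\lambda\mapsto-1/\lambda$ fixes only $\pm i$, and these are eigenvalues because $(-\eta)^m=1$. From $e_{\pm i}=v\mp iJv$ we see that $\zeta:=f(i)$ lies in $\QQ(i)$, that $f(-i)=\bar\zeta$, and that
\[
\operatorname{Im}\zeta=-\tfrac2m\langle\Pi_Xv,Jv\rangle\ne0 .
\]
Pairing off the other eigenvalues gives
\[
\det(\one+u\Theta\Gamma_O)=(1+u\zeta)(1+u\bar\zeta)\,Q(u)^2,\qquad Q(0)=1 .
\]
The polynomial $Q^2$ has rational coefficients, and hence so does $Q$. By \eqref{ratio}, $\tau[p,q]$ is a nonzero rational square times
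\[
\tau[1,1]\,|1+u\zeta|^2,\qquad u=\frac{p-q}{p+q}.
\]

Let $L$ be a positive sum of two squares. By Theorem~\ref{two-squares}, so is $\tau[1,1]$. Hence $L/\tau[1,1]=|z|^2$ for some $z\in\QQ(i)$. Rational points are dense on the unit circle, so we may rotate $z$ into the open sector $\{b(1+u\zeta):b>0,\ |u|<1\}$. Since $1,\zeta$ is a $\QQ$-basis of $\QQ(i)$, the corresponding $b$ and $u$ are rational. Choose coprime $p,q>0$ giving this $u$. Then $\tau[p,q]$ is $L$ times a rational square.
\end{proof}

\begin{example}\label{counterexample}
Let $k\ge2$ be even, and let $S$ be the simplex with vertex set $\ZZ/(2k+2)$. Complementation makes it an antipodally self-dual ball of dimension $1\bmod4$. It sends $\sigma_j:=[j,j+1,\dots,j+k]$ to $\sigma_{j+k+1}$, reversing the parity of $j$. By Lemma~\ref{refine}(a) there is an antipodally self-dual refinement $S'$ realizing $(2,1)$ on $\sigma_j$ for even $j$ and $(1,2)$ for odd $j$.

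For the simplex, $\Pi_{\one}=\bd_k^t\bd_k/(2k+2)$. On the cells $\sigma_j$ this gives $\Gamma_O=H/(k+1)$, where $H$ is the adjacency matrix of the $(2k+2)$-cycle. Since $\Theta$ anticommutes with $H$, we have $\det(\one+u\Theta H)=\prod(1+u^2\mu^2)$ over the positive eigenvalues $\mu$ of $H$. The eigenvalue $2$ is simple and the others are double. So \eqref{ratio} with $u=1/(3k+3)$, together with Kalai's formula, shows that
\[
\tau_k(S')=\big((3k+3)^2+4\big)\cdot(\text{a rational square}).
\]
This is never a square, which answers \cite[Question~7.5]{MMRW} in the negative for every $d=5,9,13,\dots$. For $d=5$ the value is $\tau_2(S')=85\cdot82^2$.
\end{example}

The refinements used here have distinct cells with equal boundaries, so they are not polytopes. We leave the following open.

\begin{question}
Starting from a self-dual polytope, can all the classes in Theorem~\ref{trichotomy} be attained by refinements that are polytopes?
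\end{question}

\section{Appendix: orienting and refining self-dual balls}\label{appendix}

\subsection{Proof of Lemma~\ref{star}}
The construction extends the orientation rule of \cite[\S8.2]{MMRW}, and we use the conventions of \cite[\S8.1]{MMRW}. An orientation of $\Bd S$ is a sign function $o$ on flags that takes opposite values on adjacent flags. An orientation of a $j$-cell $\sigma$ is a sign function $o_\sigma$ on the chains $\phi_0<\dots<\phi_j=\sigma$ with the same property. We evaluate $o_\sigma$ on a flag through $\sigma$ by truncating the flag. If $\rho$ covers $\sigma$, their incidence number is $[\sigma:\rho]=o_\sigma(\phi)o_\rho(\phi)$ for any flag $\phi$ through both.

Reversing $d$ vertices is a permutation of sign $(-1)^k$. Hence $o(\alpha\phi)=\eta\,o(\phi)$. For a $j$-cell $\sigma$ and a flag $\phi$ through it, define
\[
s(\sigma):=o(\phi)\,o_\sigma(\phi)\,o_{\alpha\sigma}(\alpha\phi).
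\]
Changing one cell of $\phi$ below $\sigma$ reverses the first two factors. Changing one above $\sigma$ reverses the first and third. Such changes connect all flags through $\sigma$, because $\Bd\sigma$ and $\Bd\alpha\sigma$ are spheres. So $s(\sigma)$ is well defined.

If $\rho$ covers $\sigma$, computing with one flag through both gives
\[
s(\sigma)s(\rho)=[\sigma:\rho]\,[\alpha\rho:\alpha\sigma].
\]
Thus $\langle\bd\rho,\sigma\rangle=\langle J\rho,\bd J\sigma\rangle$ for all cells of consecutive dimensions, which says that $J\bd=\bd^tJ$. Computing $s(\alpha\sigma)$ with the flag $\alpha\phi$ gives
\[
J^2\sigma=o(\phi)\,o(\alpha\phi)\,o_\sigma(\phi)\,o_{\alpha^2\sigma}(\alpha^2\phi)\;\alpha^2\sigma=\eta\,g\sigma .
\]
\qed

\subsection{Proof of Lemma~\ref{refine}(a)}
All three parts use the following fact. If $\Delta(P')$ is a PL sphere, then each $\Delta(P'_{<x})$ is the link of a simplex, and so is a sphere. By \cite{Bjorner}, $P'$ is then the poset of nonempty cells of a regular CW-sphere, which we fill with one top cell. So it suffices to construct posets $P'$ whose order complexes subdivide $\Delta(P)$, and on which $\hat\alpha$ acts simplicially and reverses ranks.

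To \emph{trisect} a cover relation $a<b$, delete it and add elements $a',b'$ with $a<b'>a'<b$. Put both new elements above everything below $a$, and below everything above $b$. On the order complex this cuts the edge $ab$ into three equal parts and joins them with the link of $ab$.

Let $\sigma$ be a $k$-cell, and give any new $k$-cell the pair $(1,1)$. Trisecting $\sigma<\rho$ adds to the $k$-skeleton a second cell with the same boundary as $\sigma$. A tree contains at most one of the two. The new value of \eqref{homogeneous} is therefore the old one after the substitution
\[
(p_\sigma,q_\sigma)\mapsto(p_\sigma+q_\sigma,\ q_\sigma).
\]
Trisecting $\pi<\sigma$ cuts $\sigma$ in two along a new $(k-1)$-cell $\pi'$. A tree must contain at least one half, since otherwise $\pi\pm\pi'$ is a cycle with no bounding multiple. A complex containing both halves subdivides an old complex containing $\sigma$. A complex containing one half collapses to an old complex not containing $\sigma$. Here the substitution is
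\[
(p_\sigma,q_\sigma)\mapsto(p_\sigma,\ p_\sigma+q_\sigma).
\]

Now let the orbit of $\sigma$ have even length, choose a cell $\rho$ covering $\sigma$, and trisect all edges in the orbit of $\sigma\rho$. These edges go up from the cells $\alpha^{2j}\sigma$ and down from the cells $\alpha^{2j+1}\sigma$. Each contains one $k$-cell, so no simplex contains two of them. The trisections therefore commute, and the result is a refinement. If $e$ of the edges meet $\sigma$, the effect is to place $(1+e,1)$ at $\sigma$. Repeating with the new edge at $\sigma$ gives $(1+2e,1)$, $(1+3e,1)$, and so on. Edges at other $k$-cells are untouched, so different orbits can be treated independently.

If the orbit has length $2m$, then $e=1$ for every choice of $\rho$. Starting from $\alpha\sigma$ instead gives the other substitution at $\sigma$. By the Euclidean algorithm, compositions of the two substitutions carry $(1,1)$ to every pair of coprime positive integers. This step is analogous to the use of rational tangles in \cite{Stoimenow}. \qed

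\subsection{Proof of Lemma~\ref{refine}(b)}
For odd $h$, let $P_h$ be the set of multichains $a=(a_1\le\dots\le a_h)$ in $P$. Put $a\le b$ when $a_j\le b_j$ for odd $j$ and $a_j\ge b_j$ for even $j$. This is the zig-zag poset of \cite{PRS}, and $\Delta(P_h)$ subdivides $\Delta(P)$ \cite{NW}. We recall why, since we need the explicit map.

A point of an order complex can be encoded as a weakly increasing step function from $[0,1]$ to the poset, with the barycentric coordinates as step lengths. Cut $[0,1]$ into $h$ equal pieces, reverse the even-numbered ones, and rescale each to $[0,1]$. This is a bijection from increasing step functions into $P$ to increasing step functions into $P_h$. Its inverse is affine on simplices, and sends the vertex $a$ to $\frac1h\sum_ja_j$.

Since $h$ is odd, $a\mapsto(\alpha a_h,\dots,\alpha a_1)$ reverses the order of $P_h$, and it induces $\hat\alpha$. So $P_h$ gives a refinement. If $a\le b$, then
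\[
a_1\le b_1\le b_2\le a_2\le a_3\le b_3\le\cdots,
\]
so each barycentric coordinate of the two points differs by at most $2/h$. Thus the diameters of the closed cells of $P_h$ tend to zero as $h$ grows.

Choose a path in $\Delta(P)$ that avoids the codimension-two skeleton and leads from a point $x$ to $\hat\alpha x$. For $0<j<m$, the map $\hat\alpha^{2j}$ fixes no point of this path. Otherwise, as it preserves ranks, it would fix a simplex of codimension at most one pointwise. Since it preserves $o$, it would fix a flag, and hence all flags.

By compactness these maps move each point of the path by at least some fixed positive distance. So for large $h$, every flag of $P_h$ whose simplex meets the path has a small $(k+1)$-cell. The flags whose simplices contain any one point are connected under adjacency, and the path is connected. Hence so is the set of flags meeting the path. It contains $\phi$ and $\alpha\phi$ for any flag $\phi$ whose simplex contains $x$. \qed

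\subsection{Proof of Lemma~\ref{refine}(c)}
There is a $\beta$-invariant flag of $P$. Regarded as an element $\sigma$ of $P_{2k+1}$, it is fixed by $\beta$ and by no nontrivial power of $\alpha^2$. Pass to this refinement, in which $\sigma$ is a $k$-cell with orbit of length $m$. Choose $\pi$ covered by $\sigma$, and put $\rho=\beta\pi$. Let $\mathcal L$ and $\mathcal U$ be the sets of the other lower and upper covers of $\sigma$.

We replace $\sigma$ by a Wheatstone bridge. Add elements $\pi_1,\pi_2$ with the same lower covers as $\pi$, and $\rho_1,\rho_2$ with the same upper covers as $\rho$. Add four $k$-cells, and redefine the covers of $\sigma$, according to this table:
\[
\begin{array}{c|ccccc}
&\sigma&\sigma_1&\sigma_2&\sigma_3&\sigma_4\\ \hline
\text{upper covers}&\mathcal U,\rho_1&\mathcal U,\rho_2&\rho,\rho_1&\rho_1,\rho_2&\rho,\rho_2\\
\text{lower covers}&\mathcal L,\pi_1&\pi,\pi_1&\mathcal L,\pi_2&\pi_1,\pi_2&\pi,\pi_2
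\end{array}
\]
Place the old triangle at $\pi=(-3,0)$, $\sigma=(0,3)$, $\rho=(3,0)$, and put
\begin{gather*}
\sigma_1=(-2,1),\quad \pi_1=(-1,2),\quad \rho_1=(1,2),\quad \sigma_2=(2,1),\\
\rho_2=(-1,1),\quad \pi_2=(1,1),\quad \sigma_3=(0,\tfrac32),\quad \sigma_4=(0,\tfrac12).
\end{gather*}
The thirteen three-element chains in the table that avoid $\mathcal L\cup\mathcal U$ triangulate this triangle. They trisect $\pi\sigma$ and $\sigma\rho$ and leave $\pi\rho$ whole. The chains meeting exactly one of $\mathcal L,\mathcal U$ extend these trisections to the neighboring simplices, and those meeting both are unchanged. So the new order complex subdivides the old one.

The map $\hat\beta$ acts on the triangle by reflection in the vertical axis. It preserves the subdivision, reverses ranks, and fixes exactly two new vertices, $\sigma_3$ and $\sigma_4$. Only simplices containing $\sigma$ have changed, so we may carry out the construction simultaneously at the $m$ images of $(\pi,\sigma,\rho)$ under powers of $\alpha^2$. Since $\alpha^2$ and $\beta$ generate $\langle\alpha\rangle$, the result is a refinement. It has $2m$ more fixed cells, so $c$ has increased by the odd number $m$. \qed

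\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{Bjorner} A.~Bj\"orner, Posets, regular CW complexes and Bruhat order, \emph{European J. Combin.} 5 (1984), 7--16.

\bibitem{DKM} A.~M. Duval, C.~J. Klivans and J.~L. Martin, Cuts and flows of cell complexes, \emph{J. Algebraic Combin.} 41 (2015), 969--999.

\bibitem{FMP} S.~Friedl, A.~N. Miller and M.~Powell, Linking forms of amphichiral knots, arXiv:1706.07940.

\bibitem{Goeritz} L.~Goeritz, Knoten und quadratische Formen, \emph{Math. Z.} 36 (1933), 647--654.

\bibitem{Kalai} G.~Kalai, Enumeration of $\QQ$-acyclic simplicial complexes, \emph{Israel J. Math.} 45 (1983), 337--351.

\bibitem{Lyons} R.~Lyons, Random complexes and $\ell^2$-Betti numbers, \emph{J. Topol. Anal.} 1 (2009), 153--175.

\bibitem{MMRW} J.~L. Martin, M.~Maxwell, V.~Reiner and S.~O. Wilson, Pseudodeterminants and perfect square spanning tree counts, arXiv:1311.6686.

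\bibitem{Maxwell} M.~Maxwell, Enumerating bases of self-dual matroids, \emph{J. Combin. Theory Ser. A} 116 (2009), 351--378.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{NW} S.~Nazir and V.~Welker, On the homeomorphism and homotopy type of complexes of multichains, arXiv:2109.02343.

\bibitem{PRS} I.~Peeva, V.~Reiner and B.~Sturmfels, How to shell a monoid, \emph{Math. Ann.} 310 (1998), 379--393.

\bibitem{Stoimenow} A.~Stoimenow, Square numbers, spanning trees and invariants of achiral knots, arXiv:math/0003172.

\bibitem{Tutte} W.~T. Tutte, On the spanning trees of self-dual maps, \emph{Ann. New York Acad. Sci.} 319 (1979), 540--548.

\end{thebibliography}

\end{document}
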